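# Exact time-delay interferometry for flexing arms: Construction and minimal time span

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-delay interferometry (TDI) leaves laser noise in proportion to the length difference of its two paths. When the arms flex, each TDI generation reduces this difference without removing it, and no fixed polynomial in the delay operators can remove it. We show that exact cancellation becomes possible when the light path is adapted to the epoch. For any smooth arm motion and at every epoch, there is a finite virtual light path with exactly zero mismatch, whose time span exceeds that of the first-generation Michelson combination $X$ by an arbitrarily small amount. Up to explicit errors, its response to gravitational waves (GWs) and core noise is that of the time integral of $X$. The span is essentially minimal, since in a shorter record any two-arm data can be produced by laser noise alone. We also give a closed-form correction that makes existing higher-generation configurations exact. Analytic estimates are presented for LISA and ASTROD-GW.

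## 1 Introduction

A space laser interferometer compares two light paths assembled from recorded inter-spacecraft links. The principle underlying Ni's review [1], expressed in its equation (40), is that laser frequency noise $\delta\nu$ enters the output as $2\pi\,\delta\nu\,\Delta L/c$, where $\Delta L$ is the path difference. For the first-generation Michelson configuration, the review quotes differences of up to 240 m for LISA and 370 m for Taiji, against tolerances of 25 m and 30 m. It discusses two remedies. Second-generation paths, which are twice as long, bring the differences below 3 m and 5 m. Alternatively, tunable fibre delay lines could compensate the first-generation paths.

This article shows that $\Delta L$ can be made exactly zero in post-processing, within essentially the first-generation time span.

### 1.1 Historical Background

Path matching was studied for ASTROD in the 1990s [1]. In 1999, Tinto, Armstrong and Estabrook gave combinations that are exact for constant arms [2]. Second-generation combinations, correct to first order in the arm velocities, followed in 2003–2004 [3]. In 2005, Vallisneri described TDI observables as loops of beams running forward and backward in time [4], and we use this picture throughout. In 2010, Dhurandhar, Nayak and Vinet found an infinite family of approximate two-arm solutions [5].

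In 2023, Tinto and Dhurandhar extended the hierarchy to every finite order, doubling the paths at each generation [6]. In the same year, Huang, Wang, Tan and Shao showed that the operator equation for exact cancellation with time-varying arms has only the zero solution [7]. Recent work has shortened the span of second-generation configurations [8] and compared their responses [9]. These configurations retain a nonzero mismatch.

The closest earlier approach is TDI-∞, introduced in 2020 by Vallisneri, Bayle, Babak and Petiteau [10] and examined further in [11]. It replaces the delays by finite interpolation filters and computes null vectors of the resulting matrix numerically. Its cancellation is exact for that discretized model. Null vectors with a span comparable to that of $X$ were observed in examples.

### 1.2 Results of This Article

We work with the true delays in continuous time and place no band limit on the laser noise. We prove the following.

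(i) Finite paths with zero mismatch exist at every epoch (Sections 3 and 4).

(ii) They retain the Michelson response, with explicit error and noise bounds (Section 5).

(iii) Their time span is essentially the shortest possible for two arms (Section 6).

(iv) An existing configuration whose mismatch is much smaller than that of $X$ can be made exact by a small correction (Section 7).

These results are consistent with [7], which concerns fixed operator polynomials. The path in (i) changes from sample to sample and is required to close only at one instant. The correction in (iv) is an infinite sum. Table 1 compares the schemes.

**Table 1** Michelson-type TDI for flexing arms. $S$ is the sum of the two round-trip times, and $\tau>0$ is arbitrary. The last column gives the low-frequency response relative to a simple Michelson interferometer. Our $X_2$ is called X1 in [1].

| Configuration | Laser residual | Time span | Round trips | Response |
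|---|---|---|---|---|
| $X=X_1$ [2] | nonzero | $S$ | 4 | $\propto f$ |
| Generation $k$, $X_k$ [3,6] | nonzero | $2^{k-1}S$ | $2^{k+1}$ | $\propto f^k$ |
| Closed ladder (Section 3) | 0 | $S+\tau$ | finite, large | constant |
| Completed $X_2$ (Section 7) | 0 | $2S$ | infinite | close to $X_2$ |

The mathematical tools are classical. Interval maps with a gap were studied by Keener [12]. The threshold in Section 6 is a time-dependent analogue of the Fine–Wilf periodicity theorem [13]. We also use theorems of Poincaré and Denjoy [14] and of Montgomery and Vaughan [15], stated where they are needed.

## 2 Round-Trip Data and Closed Ladders

### 2.1 The Data and the First-Generation Window

Let $\ell_1(t)$ and $\ell_2(t)$ be the round-trip times in the two arms for light received at spacecraft 1 (S/C1) at time $t$. We assume that they are positive, bounded and twice continuously differentiable, with $|\dot\ell_i|<1$. The emission times

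$$a(t)=t-\ell_1(t),\qquad b(t)=t-\ell_2(t)$$

are then increasing $C^2$ diffeomorphisms of the time axis. We write $at$ for $a(t)$, $abt$ for $a(b(t))$, and so on.

Adding the two one-way measurements of an arm with the proper delay removes the distant laser exactly. The resulting round-trip phases are

$$y_1(t)=p(at)-p(t)+n_1(t),\qquad y_2(t)=p(bt)-p(t)+n_2(t). \tag{1}$$

Here $p$ is the laser phase noise of S/C1, and $n_i$ contains the GW signal and all other noise. An observable is *exact* if it is independent of $p$.

The first-generation Michelson combination is

$$X(t)=y_1(t)+y_2(at)-y_2(t)-y_1(bt). \tag{2}$$

Its laser term is $p(bat)-p(abt)$, so its mismatch is

$$\delta(t)=bat-abt\approx \ell_1\dot\ell_2-\ell_2\dot\ell_1 . \tag{3}$$

If $\delta(t)=0$, then $X(t)$ is already exact. Otherwise we label the arms so that $\delta(t)>0$. The first-generation window and its enlargement by $\tau$ are

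$$J=[abt,\,t),\qquad J_\tau=[abt-\tau,\;t+\tau].$$

### 2.2 Ladders

Consider two kinds of step between events on S/C1.

- An *up step* $x\to a^{-1}x$ goes forward in time through arm 1. It is assigned the datum $+y_1(a^{-1}x)$.
- A *down step* $x\to bx$ goes backward in time through arm 2. It is assigned the datum $-y_2(x)$.

By (1), either step $x\to x'$ has laser term $p(x)-p(x')$. We call a sequence of such steps $x_0\to x_1\to\dots\to x_q$ a *ladder*. It is *closed* if $q\ge1$ and $x_q=x_0$. For a closed ladder the laser terms telescope to zero in

$$Z=\frac1q\Big[\sum_{\rm up}y_1(x_{k+1})-\sum_{\rm down}y_2(x_k)\Big]. \tag{4}$$

Thus $Z$ is exact for every function $p$. It is not identically zero, because all weights of $y_1$ are positive and all weights of $y_2$ are negative.

For example, constant arms $\ell_1=2u$ and $\ell_2=3u$ give

$$5Z(t)=y_1(t)+y_1(t-u)+y_1(t-2u)-y_2(t)-y_2(t-u),$$

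and $5[Z(t)-Z(t-u)]=X(t)$. When the arms flex, their ratio passes through rational values, which suggests that closed ladders occur frequently. Section 3 proves this.

### 2.3 The Folding Map

A ladder can be kept inside $J$ by the rule

$$Tx=\begin{cases}a^{-1}x, & abt\le x<at,\\ bx, & at\le x<t.\end{cases} \tag{5}$$

The two branches have the disjoint images $[bt,t)$ and $[bat,bt)$. Hence $T$ is injective, and

$$T(J)=J\setminus G,\qquad G=[abt,\,bat). \tag{6}$$

The omitted interval $G$ is precisely the mismatch interval of $X(t)$.

The sets $G_k=T^kG$, $k\ge0$, are pairwise disjoint. Indeed, suppose that $T^ix=T^jx'$ with $x,x'\in G$ and $i<j$. Injectivity gives $x=T^{j-i}x'\in T(J)$, contrary to (6). Consequently $\sum_k|G_k|\le|J|$, where $|\cdot|$ denotes length.

## 3 Exact Path Matching

**Result 1.** *For every $t$ with $\delta(t)>0$ and every $\tau>0$, there is a closed ladder contained in $[abt,\,t+\tau]$.*

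*Proof.* Write $t_*=at$ for the switching point of (5). Since $bat<t_*$, the whole of $G$ takes an up step, and $G_1$ is an interval with left endpoint $bt$. We shall use two facts:

- A down step from $t_*$ reaches the right endpoint of $G$.
- An up step from $t_*$, followed by a down step, reaches the left endpoint of $G_1$.

Let $k\ge1$ be the first index, if there is one, for which $t_*$ lies in the closure $\overline{G_k}$. Up to that index, each $G_j$ is an interval obtained from $G$ by a single sequence of steps. There are three cases.

(a) *The point $t_*$ is an endpoint of $G_k$.* If it is the right endpoint, a ladder leads from the right endpoint of $G$ to $t_*$, and the first fact closes it. If it is the left endpoint, a ladder leads from the left endpoint of $G_1$ to $t_*$, and the second fact closes it.

(b) *No such $k$ exists, but the $G_j$ come arbitrarily close to $t_*$.* Their lengths tend to zero. Hence, for any $\eta>0$, some $\overline{G_j}$ with $j\geq1$ lies in $(t_*-\eta,t_*)$ or in $(t_*,t_*+\eta)$. Take $\eta$ small.

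In the first situation, a down step carries $\overline{G_j}$ into $G$. In the second, an up step followed by a down step carries it into $G_1$, overshooting $t$ by less than $\tau$. Thus a single sequence of steps maps $\overline G$ or $\overline{G_1}$ continuously into itself. By the intermediate value theorem this map has a fixed point, which gives a closed ladder.

(c) *In all remaining cases, the $G_j$ eventually keep a fixed distance from $t_*$.* This includes the case where $t_*$ is interior to $G_k$, because the later images are disjoint from $G_k$.

There is then an infinite orbit of $T$ that avoids some interval $(t_*-\eta,t_*+\eta)$. After one more step, it lies in $[\,b(t_*+\eta),\,a^{-1}(t_*-\eta)\,]\subset(abt,t)$. It is therefore contained in the union of two compact intervals $A_1\subset(abt,t_*)$ and $A_2\subset(t_*,t)$. Their images $TA_1\subset(bt,t)$ and $TA_2\subset(bat,bt)$ are also disjoint compact intervals.

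Join the ends of $J$ to form a circle. By monotone interpolation on the two complementary arcs, the restriction of $T$ to $A_1\cup A_2$ extends to an orientation-preserving $C^2$ diffeomorphism $\varphi$ of this circle.

Denjoy's theorem states that if such a diffeomorphism has no periodic point, then every forward orbit is dense. Poincaré's classification states that if it has a periodic point, then every forward orbit converges to a periodic orbit [14]. Our orbit is not dense, so it converges to a periodic orbit. That periodic orbit lies in the closed set $A_1\cup A_2$, where $\varphi=T$, and is therefore a closed ladder. ∎

No slow variation of the arms has been assumed. An exact sample can be assigned to each time of any chosen sampling grid, and any subsequent filtering of these samples preserves exactness.

## 4 Distribution of Ladder Points and Number of Links

### 4.1 Two Estimates

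In Sections 4–6, $\ell_1$ and $\ell_2$ without arguments denote the values at $t$. Define

$$S=\ell_1+\ell_2,\qquad \Delta=\ell_2-\ell_1,\qquad v=\max_{i,\;s\in J_\tau}|\ell_i(s)-\ell_i| . \tag{7}$$

Then $|J|$ differs from $S$ by at most $v$. The following estimates hold for every ladder in $J_\tau$, whether closed or not.

*Uniformity.* Choose any reduced fraction $Q_1/Q$ and put

$$W_0=S/Q+|Q\ell_1-Q_1S|+Qv. \tag{8}$$

Among any $Q$ consecutive ladder points, the fraction lying in a time interval of length $d$ is at most

$$(d+W_0)/S. \tag{9}$$

To prove this, note that $-\ell_2\equiv\ell_1$ modulo $S$. Modulo $S$, either kind of step therefore adds $Q_1S/Q$, with an error of at most $e=|\ell_1-Q_1S/Q|+v$. The $Q$ points thus differ from $Q$ equally spaced points on a circle of length $S$ by errors that all lie in one interval of length $Qe$. An arc of length $d+Qe$ contains at most $1+Q(d+Qe)/S$ of the equally spaced points. Division by $Q$ gives (9).

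For a closed ladder, continue the sequence periodically and average over the $q$ starting points. This shows that (9) also bounds the fraction of all $q$ points.

For $\Delta\ne0$, a useful choice is the smallest odd $Q\ge S/|\Delta|$, with $Q_1=(Q-\operatorname{sgn}\Delta)/2$. Then $|Q\ell_1-Q_1S|=(Q|\Delta|-S)/2\le|\Delta|$, and

$$W_0\le 2|\Delta|+(S/|\Delta|+2)\,v. \tag{10}$$

*Separation.* Suppose that

$$h=|\Delta|-2v>0,\qquad q_0=\frac{S-2h}{|\Delta|+2v}>0. \tag{11}$$

Then two ladder points less than $h$ apart in time are more than $q_0$ steps apart.

To prove this, consider $j$ steps, $1\le j\le q_0$, in which the number of up steps minus the number of down steps is $m$. The net displacement is $(mS-j\Delta)/2$, with an error of at most $jv$. If $m=0$, then $j\ge2$, and the magnitude is at least $j(|\Delta|/2-v)\ge h$. If $m\ne0$, the magnitude is at least $S/2-q_0(|\Delta|/2+v)=h$.

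### 4.2 A Constructive Bound

Suppose that there are constants $\kappa$ and $\gamma>0$ such that, for all $s\in J_\tau$,

$$-\ln[1-\dot\ell_1(s)]-\kappa\ell_1(s)\le-\gamma,\qquad \ln[1-\dot\ell_2(s)]+\kappa\ell_2(s)\le-\gamma . \tag{12}$$

For slowly flexing arms, this says that the fractional rate of change of arm 2 exceeds that of arm 1 throughout the window. One may then take $\kappa\approx(\dot\ell_1+\dot\ell_2)/S$ and $\gamma\approx\delta/S$.

Put $\Lambda=\exp(|\kappa||J_\tau|)$. Introduce a time coordinate $\xi$ with $d\xi/dx\propto e^{-\kappa x}$, normalized so that $1/\Lambda\le d\xi/dx\le1$ on $J_\tau$. The left sides of (12) are the logarithms of the $\xi$-derivatives of an up step ending at $s$ and of a down step starting at $s$. Hence every step contracts $\xi$-lengths by at least the factor $e^{-\gamma}$.

**Result 2.** *Assume (11) and (12), and let $N$ be any integer with*

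$$N>\Lambda|J|\max\Big\{\frac1h,\ \frac1\tau\Big(1+\frac1{\gamma q_0}\Big)\Big\}. \tag{13}$$

*Then $J_\tau$ contains a closed ladder with $q\le N$.*

*Proof.* Iterate (5) $N$ times from any point of $J$. Two of the resulting points, $x_i$ and $x_{i+q}$, are at $\xi$-distance $\rho\le|J|/N$. Their time separation is at most $\Lambda\rho<h$, so $q>q_0$.

Let $r=\tau/\Lambda$. Every interval of $\xi$-radius $r$ centred in $J$ lies in $J_\tau$. Apply the $q$ steps leading from $x_i$ to $x_{i+q}$ to the closed interval $U$ of $\xi$-radius $r$ about $x_i$. By the contraction property, the successive images stay in $J_\tau$, and the last one lies within $\rho+re^{-q\gamma}$ of $x_i$.

Since $1/(1-e^{-z})\le1+1/z$ for $z>0$, condition (13) gives $\rho\le r(1-e^{-q\gamma})$. The $q$ steps therefore contract $U$ into itself. Their fixed point gives the closed ladder. ∎

The proof is also a procedure: follow (5) until a close return occurs, then solve one scalar equation for the starting time.

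## 5 Gravitational Wave Response and Noise

We compare $Z$ with

$$M=\frac1S\Big[\int_{t-\ell_2}^{t}n_1(s)\,ds-\int_{t-\ell_1}^{t}n_2(s)\,ds\Big]. \tag{14}$$

For inputs $n_i\propto e^{i\omega t}$,

$$M=\frac{(1-e^{-i\omega\ell_2})\,n_1-(1-e^{-i\omega\ell_1})\,n_2}{i\omega S}. \tag{15}$$

The numerator is the response of $X$ for constant arms. The denominator is common to signal and noise, so $M$ has the standard Michelson sensitivity, given by equation (60) of [1]. As $\omega\to0$, $M$ tends to $(\ell_2n_1-\ell_1n_2)/S$, so there is no low-frequency suppression.

**Result 3.** *Let $W=W_0+2\tau+2v$. For every closed ladder in $J_\tau$ and all absolutely continuous $n_i$,*

$$|Z-M|\le\sum_{i=1}^2\Big[\frac vS\max_{J_\tau}|n_i|+\frac{\min(W,S)}S\int_{J_\tau}|\dot n_i|\,ds\Big]. \tag{16}$$

*Proof.* Put $\sigma=\tau+v$, so that $J_\tau\subset[t-S-\sigma,\,t+\sigma]$. Let $H(s)$ be the fraction of ladder points later than $s$. Applying (9) to the intervals on either side of $s$ gives

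$$|S\,H(s)-(t-s)|\le W_0+\sigma. \tag{17}$$

Let $q_d$ be the number of down steps. Closure implies $|(q-q_d)\ell_1-q_d\ell_2|\le qv$, that is,

$$|q_d/q-\ell_1/S|\le v/S. \tag{18}$$

Let $\Phi_2(s)$ be the total absolute weight that (4) gives to samples of $y_2$ later than $s$. The corresponding weight in (14) is

$$\Psi_2(s)=\max\{0,\min(t-s,\ell_1)\}/S.$$

An up step from any point later than $s_0=t-\ell_1+\sigma$ would leave $J_\tau$. All such points therefore start down steps, and

$$H(\max\{s,s_0\})\le\Phi_2(s)\le\min\{H(s),\,q_d/q\}.$$

Together with (17), (18) and $\Phi_2\ge0$, this gives $|\Phi_2-\Psi_2|\le(W_0+2\sigma)/S=W/S$. Both functions lie in $[0,1]$, so their difference is also at most 1.

Let $u$ be the left end of $J_\tau$. Writing $n_2(x)=n_2(u)+\int_u^x\dot n_2\,ds$, we obtain

$$\frac1q\sum_{\rm down}n_2(x_k)-\frac1S\int_{t-\ell_1}^tn_2\,ds=\Big(\frac{q_d}q-\frac{\ell_1}S\Big)n_2(u)+\int_{J_\tau}(\Phi_2-\Psi_2)\,\dot n_2\,ds .$$

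This proves the $i=2$ part of (16). For $i=1$, every ladder point later than $t-\ell_2+\sigma$ must be the end of an up step. The same argument then applies with the arms interchanged. ∎

For a sinusoidal input, the error is thus of order $\omega W+v/S$ times the input amplitude.

*Broadband noise.* Assume (11). Let $n_1$ and $n_2$ be independent stationary noises, with two-sided spectral density at most $P_n$ for $|f|\le B$ and zero beyond. The Montgomery–Vaughan inequality [15] states that, for $m$ times $s_j$ mutually separated by at least $h$,

$$\int_{-B}^{B}\Big|\sum_j e^{2\pi i f s_j}\Big|^2df\le(2B+1/h)\,m .$$

In a block of $\lfloor q_0\rfloor+1$ consecutive steps, the sample times of each arm have this separation. The mean of the data assigned to such a block therefore has variance at most $P_n(2B+1/h)/q_0$. Since $Z$ is an average of block means,

$$\operatorname{Var}Z\le\frac{P_n(2B+1/h)}{q_0}\approx\frac{P_n}{S}\,(1+2B|\Delta|). \tag{19}$$

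The last form holds for $v\ll|\Delta|\ll S$. For white noise with $BS\gg1$, the variance of $M$ itself is $P_n/S$. The large number of links therefore causes no accumulation of noise.

*Ranging errors.* In practice the ladder is closed using estimated delays. A delay error $\epsilon_i$ adds approximately $-\epsilon_i\,\dot p(t-\ell_i)$ to $n_i$ in (1). It is then processed like any other input. The absolute weights in (4) sum to one, so this error is not multiplied by $q$. The same holds for interpolation errors.

## 6 Minimal Time Span

By a *record of span $R$* we mean all data (1) whose emission and reception times both lie in $[t-R,t]$. Result 1 gives exact observables with span at most $S+v+\tau$. The converse is as follows.

**Result 4.** *If $R<S-W$, then any continuous data in a record of span $R$ are reproduced by (1) with $n_1=n_2=0$ and some continuous $p$. Hence no function of such a record, linear or nonlinear, is both exact and sensitive to GWs.*

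*Proof.* The open interval $I=(t-R-\tau,\,t+\tau)$ lies in $J_\tau$, and its length is less than $S-W_0-2v$. This has two consequences.

First, the up and down steps from one point cannot both end in $I$, because their ends would be at least $S-2v$ apart. The steps within $I$ therefore define a single continuous map $F$ on an open set $D'\subset I$.

Second, no ladder in $I$ has $Q$ points, since (9) would then give $1\le(|I|+W_0)/S<1$.

Let $D\subset D'$ be the compact set of points of $[t-R,t]$ whose step also ends in $[t-R,t]$. Let $g(x)$ be the datum assigned to that step. We must solve $p(x)-p(Fx)=g(x)$ on $D$.

Extend $g$ continuously, and choose a continuous function $\chi$ that equals 1 on $D$ and has compact support in $D'$. Set

$$p(x)=\sum_{k\ge0}\chi(x)\chi(Fx)\cdots\chi(F^kx)\,g(F^kx), \tag{20}$$

where a term is zero once the orbit has left $D'$. By the second consequence, there are at most $Q$ nonzero terms, so $p$ is continuous. It satisfies $p=\chi\,(g+p\circ F)$ on $D'$, which is the required equation on $D$. ∎

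The shortest span of exact two-arm TDI therefore lies between $S-W$ and $S+v+\tau$.

## 7 Exact Completion of Existing Configurations

The bound (16) is strongest at low frequencies. We now give a second construction, which is most accurate at high frequencies and keeps the response of a familiar channel.

Let $C$ be any two-path configuration with laser term $p(x_2)-p(x_1)$, where $x_1<x_2$. It may use any of the six links. Choose $t$ such that $\min(abt,bat)=x_1$, and label the arms so that $\delta(t)\geq0$. Suppose that $x_2-x_1\le\delta(t)$. The mismatch interval $K=[x_1,x_2)$ is then contained in $G$. Define

$$E=\bigcup_{k\ge0}T^kK,\qquad E_1=a^{-1}\big(E\cap[abt,at)\big),\qquad E_2=E\cap[at,t). \tag{21}$$

These sets lie in $J$ and depend only on the light travel times.

**Result 5.** *For absolutely continuous $p$ and $n_i$, the observable*

$$C^*=C-\int_{E_1}\dot y_1\,ds+\int_{E_2}\dot y_2\,ds \tag{22}$$

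*is exact. Under condition (12), its non-laser part differs from that of $C$ by at most*

$$\Lambda\,(1+1/\gamma)\,|K|\;\max_i\sup_J|\dot n_i| . \tag{23}$$

*Proof.* By a change of variable, the laser part of $\int_{E_1}\dot y_1-\int_{E_2}\dot y_2$ is

$$\int_{aE_1}\dot p-\int_{E_1}\dot p-\int_{bE_2}\dot p+\int_{E_2}\dot p=\int_E\dot p-\int_{TE}\dot p .$$

The sets $T^kK$ are disjoint by Section 2.3, so $E$ is the disjoint union of $K$ and $TE$. The expression therefore equals $\int_K\dot p=p(x_2)-p(x_1)$, and it cancels the laser term of $C$ in (22).

Under (12), the $\xi$-length of $T^kK$ is at most $e^{-k\gamma}|K|$. The $\xi$-length of $E$ is thus at most $(1+1/\gamma)|K|$. Since $a^{-1}$ contracts, the combined $\xi$-length of $E_1$ and $E_2$ is no greater. Conversion to ordinary time costs at most the factor $\Lambda$, which gives (23). ∎

Physically, the two beams of $C$ are continued along the ladder (5), and Doppler shifts shrink the interval between them to zero. The coefficient in (23) is approximately $S|K|/\delta$. The correction is therefore small when $C$ is much better matched than $X$.

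Near a zero of $\delta$, another pair of arms can be used. Prolonging both paths backward by one common link moves the mismatch interval to another spacecraft. This changes the non-laser part by at most $|K|\sup|\dot n|$, where $n$ is the non-laser part of that link. Result 5 then applies to the two arms meeting at that spacecraft.

## 8 Estimates for LISA and ASTROD-GW

The numbers in this section are leading-order analytic estimates for Keplerian orbits, without planetary perturbations. For both missions, the three round-trip differences have the form

$$\Delta=\Delta_0\cos(\Omega_ft+2\pi j/3),\qquad j=0,1,2 .$$

Let $\ell\approx S/2$ be the mean round-trip time, and let $\Omega=2\pi/\mathrm{yr}$.

For LISA with arm length $L=2.5$ Gm and optimal tilt, equation (11) of [16] gives $\Omega_f=\Omega$ and $c\Delta_0=15L^2/(32\,\mathrm{AU})$. For ASTROD-GW with inclination $\lambda$, equation (89) of [1] gives $\Omega_f=2\Omega$ and $\Delta_0=\sqrt3\,\ell\lambda^2/4$.

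The mismatch of $X$ has amplitude $\ell\,\Omega_f\Delta_0$. Applying (3) to the two composite paths shows that the mismatch of $X_2$ is approximately $S|\dot\delta|$. At any time, one of the three values of $|\delta|$ is at least $\sqrt3/2$ times its amplitude. Hence $X_2$ can be completed throughout the orbit, with a coefficient in (23) of at most about $(2/\sqrt3)S^2\Omega_f$. Table 2 collects the values.

**Table 2** Leading-order estimates. The bound on $W_0$ uses (10) for $\Delta_0/2\le|\Delta|\le\Delta_0$, which covers two thirds of the orbit.

| Quantity | LISA | ASTROD-GW, 1° | ASTROD-GW, 3° |
|---|---|---|---|
| $S$ | 33.4 s | 3457 s | 3457 s |
| $\Delta_0$ | 0.065 s | 0.23 s | 2.05 s |
| Mismatch amplitude of $X$ | 0.22 μs | 157 μs | 1.4 ms |
| Mismatch amplitude of $X_2$ | 1.4 ps | 0.22 μs | 1.9 μs |
| Mismatch of $Z$ and $X_2^*$ | 0 | 0 | 0 |
| Bound on $W_0$ | 0.13 s | 6.0 s | 9.6 s |
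| Coefficient in (23) for $X_2$ | 0.26 ms | 5.5 s | 5.5 s |

At these epochs, Results 1 and 4 fix the minimal span to within 0.4%. The response error parameter $\omega W_0$ is below $10^{-2}$ up to 10 mHz for LISA and up to 100 μHz for ASTROD-GW. Even where the two arms are equal, (16) applies with $\min(W,S)\le S$, and $\omega S\approx0.02$ for ASTROD-GW at 1 μHz.

At low frequency the response of $X_2$ is $\omega^2S^2/2$. The fractional change caused by its completion is therefore of order $(4/\sqrt3)\,\Omega_f/\omega$, which is $7\times10^{-5}$ for LISA at 1 mHz.

At an epoch with $|\Delta|=\Delta_0/\sqrt2$, the bound (13) is about $2/(\Omega_f\tau)$. This gives $5\times10^5$ steps for ASTROD-GW with $\tau=10$ s, and $10^8$ steps for LISA with $\tau=0.1$ s. For sampled data, all the terms of one ladder combine into one weight per sample in the window.

For LISA, the mismatch of $X_2$ is already negligible in practice. The gain is larger at the low end of the microhertz band. To first order in the flexing and for $2^k\omega\ell\ll1$, the mismatch amplitude and the response of $X_k$ are, respectively,

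$$\Delta_0\prod_{j=0}^{k-1}(2^j\ell\,\Omega_f)\qquad\text{and}\qquad\prod_{j=0}^{k-1}(2^j\ell\,\omega).$$

Relative to its signal, $X_k$ thus behaves like a simple Michelson interferometer with mismatch $\Delta_0(\Omega_f/\omega)^k$. For ASTROD-GW at 0.1 μHz, $\Omega_f/\omega\approx0.63$. With $\lambda=1°$, the effective mismatch is then 0.09 s for the second generation and 0.06 s for the third. A closed ladder has zero mismatch and an unsuppressed response at this frequency.

## 9 Summary and Outlook

Flexing of the arms sets no fundamental floor on laser noise cancellation. At every epoch there is a finite, exactly matched light path within an arbitrarily small enlargement of the first-generation window. The response of a closed ladder follows the integrated Michelson response within the bound (16), and no appreciably shorter two-arm record admits an exact observable. Higher-generation configurations can be made exact by the correction (22).

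Exactness refers to the data model (1) with known delays. Ranging, clock, filtering and interpolation errors remain, as in other forms of TDI. The response bounds are absolute, so they give no relative accuracy at the nulls of the reference channel, and (16) is informative only when $\omega\min(W,S)\ll1$. No numerical simulation has been performed. Natural next steps are tests with ephemeris orbits, a faster computation of the ladder weights, and the determination of the minimal span when all six links are used.
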